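\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem*{notation}{{\sc Notation}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\k{\Bbbk}
\def\fq{\mathbb{F}_{q}}
\def\T{\mathbb{T}}
\def\CH{\mathcal{H}}
\def\CO{\mathcal{O}}
\def\CF{\mathcal{F}}
\def\bA{\mathbf{A}}
\def\bE{\mathbf{E}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bS{\mathbf{S}}
\def\bU{\mathbf{U}}
\def\bY{\mathbf{Y}}
\def\bZ{\mathbf{Z}}
\def\GL{\operatorname{GL}}
\def\Ind{\operatorname{Ind}}
\def\Tr{\operatorname{Tr}}
\def\eps{\varepsilon}
\newcommand{\set}[2]{\{ #1 \colon #2 \}}

\begin{document}

\title[Integrability of matrix coefficients]{Integrability of matrix coefficients for linear algebraic groups over non-Archimedean local fields}
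\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22D10; 22E50; 20G25}
\keywords{Matrix coefficient; projective kernel; Howe--Moore theorem; positive characteristic}

\begin{abstract}
Let $G$ be the group of rational points of a connected linear algebraic group over a non-Archimedean local field. We prove that every irreducible unitary representation of $G$ is strongly $L^{s}$ modulo its projective kernel for some finite $s$. Nothing is assumed about the characteristic or the unipotent radical; thus the quantitative form of the Howe--Moore theorem holds over local function fields. We deduce that all high tensor powers of the representation embed in a multiple of a representation induced from a character of the projective kernel.
\end{abstract}

\maketitle

Fix a non-Archimedean local field $\k$ and a smooth connected affine $\k$-group $\bG$, and put $G=\bG(\k)$. This group is second countable, locally compact and totally disconnected, and its open subgroups are Zariski dense in $\bG$. All integrals over groups refer to left Haar measures.

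Let $(\pi,\CH)$ be an irreducible unitary representation of $G$. Its \textit{projective kernel} is the closed normal subgroup $P$ of those elements which act by scalars. The absolute value of a matrix coefficient $g\mapsto\langle\pi(g)v,w\rangle$ is a function on $G/P$. We call $\pi$ \textit{strongly $L^{s}$ modulo $P$} if this function lies in $L^{s}(G/P)$ for all $v,w$ in a dense subspace of $\CH$. Our purpose is to show that this always happens for some $s$.

\begin{theorem}\label{main}
Let $\bG$ be a smooth connected affine group over a non-Archimedean local field $\k$ of any characteristic. Then every irreducible unitary representation of $\bG(\k)$ is strongly $L^{s}$ modulo its projective kernel for some $s<\infty$.
\end{theorem}

The question comes from the paper \cite{HM} of R.~Howe and C.~C.~Moore, whose main theorem says that the matrix coefficients vanish at infinity modulo $P$. The sharper statements on integrability and tensor powers also go back to that paper, in characteristic zero. For reductive groups, Theorem~\ref{main} is a standard consequence of admissibility \cite{Be}. B.~Bekka and Y.~Guivarc'h treated the projective representation which extends an irreducible representation of a real or $p$-adic unipotent group to its stabiliser, and there they obtained an exponent depending only on the dimension (see \cite{BG1} and \cite[Proposition~11]{BG2}). As far as we know, the question has remained open in positive characteristic, even for unipotent groups, and it is this case that we claim as new.

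Our exponent is not explicit, and in general it must depend on $\pi$, as the complementary series of $\operatorname{SL}_{2}(\k)$ shows. In characteristic $p$ there is neither an orbit method nor a Levi decomposition, and the subgroups attached to $\pi$ need not be algebraic.

\begin{example}
Let $\k=\fq((t))$ and $\psi(\sum a_{j}t^{j})=\exp(2\pi i\Tr(a_{0})/p)$. Give $G=\k^{3}$ the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+x^{p}y')$, and let it act on $L^{2}(\k)$ by
$$(\pi(x,y,z)f)(u)=\psi(z+u^{p}y)f(u+x).$$
We have $\psi(u^{p}y)=\psi(u\kappa(y))$, where $\kappa(\sum a_{j}t^{j})=\sum a_{pj}^{1/p}t^{j}$. As $\kappa$ is onto, $\pi$ is irreducible. Its projective kernel $\set{(0,y,z)}{\kappa(y)=0}$ is Zariski dense in the plane $x=0$, but not cocompact there.
\end{example}

We therefore enlarge the class of algebraic subgroups so that it contains the centralisers arising from commutator pairings, and we describe characters by residues, in the manner of the Schmid--Witt formula. The reduction to a normal subgroup of Heisenberg type follows the general idea of \cite{HM,BG1}; we obtain this subgroup by imitating Thompson's critical subgroup of a finite $p$-group. The remaining quotient is handled with the decompositions of M.~Solleveld \cite{So} and the methods of Jacquet and Bernstein.

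\begin{notation}
Until the end of the proof of Theorem~\ref{main} we use the following conventions; the changes needed in characteristic zero are given there.
\begin{itemize}
\item $\k=\fq((t))$ has characteristic $p$, and $\T$ is the unit circle.
\item $\bU$ is the largest $\k$-split unipotent normal subgroup of $\bG$ (the \textit{split unipotent radical}), and $U=\bU(\k)$.
\item $[g,h]=g^{-1}h^{-1}gh$, and $\xi^{h}(a)=\xi(hah^{-1})$ for a character $\xi$ of a normal subgroup. Characters are continuous and unitary.
\item $\eps$ is a positive constant which may decrease from line to line, and $\ll$ means $\leq$ up to a constant factor.
\end{itemize}
\end{notation}

By \cite[Appendix, Theorem~A.2]{BZ}, the image of the $\k$-points of a variety under a $\k$-morphism is \textit{constructible}, that is, a finite union of locally closed sets for the topology of $\k$. A constructible set contains a dense open subset of its closure. Hence a constructible orbit of a group of homeomorphisms is locally closed, and a constructible subgroup of a topological group is closed.

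Every $x\in\k$ is uniquely a sum $\sum_{0\leq i<p^{n}}t^{i}x_{i}^{p^{n}}$. Applying $x\mapsto(x_{i})$ to each coordinate, we get an additive homeomorphism $\Lambda_{n}\colon\k^{m}\to\k^{mp^{n}}$ with polynomial inverse. A map on a subset of $\k^{m}$ is \textit{quasi-regular} if it equals $f\circ\Lambda_{n}$ for some $n$ and some polynomial map $f$. One may always increase $n$, and composites of quasi-regular maps are quasi-regular. The zero set of a quasi-regular map on $\k^{m}$ is \textit{quasi-algebraic}. If $X$ is quasi-algebraic and $F$ is quasi-regular on $X\times Y$, then $\set{x\in X}{F(x,Y)=0}$ is quasi-algebraic, by Hilbert's basis theorem.

Embed $\bG$ as a closed subvariety of an affine space. Then $\Lambda_{n}$ identifies $G$ with $\bG^{[n]}(\k)$, where $\bG^{[n]}$ is the Weil restriction of $\bG$ along the map $x\mapsto x^{p^{n}}$ of $\k$. This group is smooth, connected and affine \cite[Appendix~A.5]{CGP}, and $\Lambda_{n}^{-1}$ comes from a $\k$-homomorphism $\bG^{[n]}\to\bG$. If $H$ is a quasi-algebraic subgroup of $G$ and $n$ is large, its Zariski closure $\bH$ in $\bG^{[n]}$ is a smooth subgroup with $\bH(\k)=H$. We call $\bH$ a \textit{model} of $H$.

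\begin{lemma}\label{split}
Let $H$ be a quasi-algebraic subgroup of $U$, and let $H^{+}$ be the union of the images of all quasi-regular maps $f\colon\k^{m}\to H$ with $f(0)=1$. Then $H^{+}$ is a quasi-algebraic subgroup whose models are split unipotent. There is a quasi-regular bijection $\k^{m}\to H^{+}$, with quasi-regular inverse, which maps $0$ to $1$ and Haar measure to Haar measure.
\end{lemma}

\begin{proof}
A model $\bH$ is unipotent. By \cite[Theorem~B.3.4]{CGP}, $\bH^{\circ}$ has a split normal subgroup $\bH^{+}$ such that every $\k$-morphism from an affine space to $\bH^{\circ}/\bH^{+}$ is constant. Each $f$ becomes a morphism into $\bH$ after composition with some $\Lambda_{n}^{-1}$, so $H^{+}\subseteq\bH^{+}(\k)$. Sections for a composition series of $\bH^{+}$ with quotients $\mathbb{G}_{a}$ give the required bijection onto $\bH^{+}(\k)$, and hence equality. The same argument for a model of $H^{+}$ shows that this model is split.
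\end{proof}

We call $H$ \textit{split} if $H=H^{+}$, and we then identify it with $\k^{m}$. Note that $H^{+}$ is normal in $G$ whenever $H$ is.

For $r\geq1$, let $R_{r}=\mathrm{W}_{r}(\fq)((t))$ be the ring of Laurent series over the Witt vectors of length $r$, with norm $|a|=q^{-\operatorname{ord}_{t}a}$. Thus $R_{r}/pR_{r}=R_{1}=\k$. Let $\varphi$ be the Frobenius automorphism of $\mathrm{W}_{r}(\fq)$. For $a=\sum a_{j}t^{j}$, put
$$\Psi_{r}(a)=\exp(2\pi i\Tr(a_{0})/p^{r}),\quad \sigma(a)=\sum\varphi(a_{j})t^{pj},\quad\kappa(a)=\sum\varphi^{-1}(a_{pj})t^{j}.$$
The pairing $\Psi_{r}(ab)$ makes $R_{r}$ self-dual. We have $\Psi_{r}(a\sigma(b))=\Psi_{r}(\kappa(a)b)$ and $|\kappa(a)|\leq|a|^{1/p}$.

For $x\in\k$, let $\tilde x\in R_{r}$ be a lift of the same norm. The element $p^{j}\tilde x^{p^{r-1-j}}$ does not depend on the lift. We write $[x]=\tilde x^{p^{r-1}}$ and $\langle a,x\rangle_{r}=\Psi_{r}(a[x])$. Then $[xy]=[x][y]$ and $\sigma([x])=[x^{p}]$, whence
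\begin{equation}\label{frob}
\langle a,x^{p}\rangle_{r}=\langle\kappa(a),x\rangle_{r}=\langle pa,x\rangle_{r+1}.
\end{equation}
The addition law of Witt vectors gives
\begin{equation}\label{witt}
[x]+[y]=[x+y]+\sum_{j=1}^{r-1}p^{j}S_{j}(\tilde x,\tilde y)^{p^{r-1-j}},
\end{equation}
where $S_{j}$ is an integral form of degree $p^{j}$ and $S_{1}=(x^{p}+y^{p}-(x+y)^{p})/p$.

A \textit{phase} on a quasi-algebraic set is a finite product of functions $\langle a,f(x)\rangle_{r}$, with $a\in R_{r}$ constant and $f$ quasi-regular. We call $r$ the \textit{level} of such a factor. By \eqref{frob}, all the levels may be raised to a common value.

Let $\bY$ be a smooth connected affine $\k$-group (for instance an affine space). A function $\bY(\k)\to R_{r}$ is \textit{elementary} if it equals $p^{j}\tilde f^{p^{r-1-j}}$ with $0\leq j<r$ and $f\in\k[\bY]$. To it we attach the $1$-form $f^{p^{r-1-j}-1}df$. If $u=\sum a_{i}\Theta_{i}$, with $a_{i}\in R_{r}$ and $\Theta_{i}$ elementary with form $\omega_{i}$, we put $\omega(u)=\sum(a_{i}\bmod p)\,\omega_{i}$. In a compact analytic chart, the binomial theorem gives
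\begin{equation}\label{taylor}
u(y+z)=u(y)+p^{r-1}\omega(u)_{y}(z)+O(\|a\|\,\|z\|^{2}).
\end{equation}
In particular, $\omega(u)$ depends only on the function $u$. The next lemma consists of the usual sublevel set and stationary phase estimates.

\begin{lemma}\label{stationary}
Let $\Omega\subseteq\bY(\k)$ be compact and open.
\begin{enumerate}
\item[(i)] Let $\CF$ be a finite-dimensional space of vector-valued regular functions, or of regular $1$-forms, on $\bY$. Then $\set{y\in\Omega}{\|f(y)\|\leq\eta\|f\|}$ has measure $\ll\eta^{\eps}$, uniformly for $0\neq f\in\CF$ and $\eta>0$.
\item[(ii)] Let $\Theta=(\Theta_{1},\ldots,\Theta_{N})$ be elementary. For $a\in R_{r}^{N}$ with $\|a\|\geq1$,
$$\Big|\int_{\Omega}\Psi_{r}(a\cdot\Theta(y))\,dy\Big|\ll\big(\|a\|^{1/2}/\|\omega(a\cdot\Theta)\|\big)^{\eps}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), by compactness it suffices to work near a pair $(f_{0},y_{0})$ with $\|f_{0}\|=1$. Some component of $f_{0}$ has a non-zero Taylor series at $y_{0}$. After a linear change of coordinates, Weierstrass preparation in the variables $(f,y)$ writes this component of $f(y)$ as a unit times a monic polynomial, of degree $d$ say, in the last coordinate of $y$. If $d>0$, such a polynomial has absolute value $\leq\eta$ only within distance $\eta^{1/d}$ of one of its roots. This proves (i).

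For (ii), divide $\Omega$ into balls whose radius is a small constant times $\|a\|^{-1/2}$. By \eqref{taylor}, on the ball about $y$ the integrand is a constant times the character $\Psi_{1}(\omega(a\cdot\Theta)_{y}(z))$. So a ball contributes nothing unless $\|\omega(a\cdot\Theta)_{y}\|\ll\|a\|^{1/2}$ at all its points. Now apply (i).
\end{proof}

For $c=\sum_{i<p^{r-1}}t^{i}c_{i}^{p^{r-1}}\in\k$, put
$$s_{r}(c)=\sum_{i}t^{i}[c_{i}],\qquad e_{r}(c,y)=\langle s_{r}(c),y\rangle_{r}=\prod_{i}\langle t^{i},c_{i}y\rangle_{r}.$$
Thus $s_{r}(c)$ is a lift of $c$ of the same norm, and $e_{r}$ is a phase on $\k^{2}$. A monomial $y^{\beta}$ is \textit{primitive} if it is not a $p$th power. Given a finite set $B$ of pairs $(r,\beta)$ with $y^{\beta}$ primitive, and $c\in\k^{B}$, we write
$$\Phi_{c}(y)=\prod_{(r,\beta)\in B}e_{r}(c_{r,\beta},y^{\beta}).$$
The group $\mathcal{C}(\k^{m},\T)$ of continuous functions carries the compact-open topology.

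\begin{lemma}\label{normal}
The following hold.
\begin{enumerate}
\item[(i)] Let $\Phi$ be a phase on $X\times\k^{m}$ with $\Phi(x,0)=1$. After replacing the variable $y\in\k^{m}$ by some $\Lambda_{n}(y)$, we have $\Phi(x,y)=\Phi_{F(x)}(y)$ for some $B$ and some quasi-regular $F\colon X\to\k^{B}$.
\item[(ii)] If $\Omega\subseteq\k^{m}$ is compact and open, then $|\int_{\Omega}\Phi_{c}|\ll\|c\|^{-\eps}$ for $c\in\k^{B}$.
\item[(iii)] The map $c\mapsto\Phi_{c}$ is a homeomorphism of $\k^{B}$ onto a closed subset of $\mathcal{C}(\k^{m},\T)$.
\end{enumerate}
Consequently, in (i) the set $\set{x}{\Phi(x,\cdot)=1}$ is quasi-algebraic, and the functions $\Phi(x,\cdot)$ form a constructible subset of a closed locally compact subspace of $\mathcal{C}(\k^{m},\T)$.
\end{lemma}

\begin{proof}
(i) After the change of variable, the arguments of all factors are polynomials in $y$ with coefficients quasi-regular in $x$. Let $r$ be the highest level, and let $\equiv$ denote equality up to factors of this kind of lower level. By \eqref{frob}, $\langle a,f\rangle_{r}\equiv e_{r}(a\bmod p,f)$. By \eqref{witt}, $e_{r}(c,f)$ is biadditive up to $\equiv$. Moreover,
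$$e_{r}(c,gf)=e_{r}(cg^{p^{r-1}},f),\qquad e_{r}(c,f^{p})\equiv e_{r}(\kappa(c),f)$$
for quasi-regular $c(x)$ and $g(x)$. The first relation is immediate. For the second we may assume that $c=t^{i}g^{p^{r}}$; the two sides are then $\equiv\langle t^{i},(gf)^{p}\rangle_{r}$ and $\equiv\langle\kappa(t^{i}),gf\rangle_{r}$, which agree by \eqref{frob}. These rules put the factors of level $r$ in the required form, apart from factors independent of $y$. We continue with level $r-1$, and so on. The factors independent of $y$ have product $\Phi(x,0)=1$.

(ii) With $r$ the highest level in $B$, write $\Phi_{c}=\Psi_{r}(a\cdot\Theta)$, where $\|a\|=\|c\|$ and
$$\omega(a\cdot\Theta)=\sum_{(l,\beta)\in B}c_{l,\beta}\,y^{p^{l-1}\beta}\sum_{i}\beta_{i}\frac{dy_{i}}{y_{i}}.$$
The forms in this sum are linearly independent, so Lemma~\ref{stationary} applies.

(iii) Let $c\neq c'$, and let $r$ be the highest level at which they differ. By the proof of (i), $\Phi_{c}/\Phi_{c'}=\Phi_{c''}$, where the coordinates of $c''$ of level $r$ are those of $c-c'$. The coordinates of $y\mapsto\Phi_{c''}(\tau y)$ are unbounded as $|\tau|\to\infty$, so $\Phi_{c''}\neq1$ by (ii). Thus the map is injective, and it is clearly continuous. If a sequence $\Phi_{c}$ converges, its terms are eventually close to $1$ on a fixed ball about $0$, so the $c$ are bounded by (ii). This proves (iii). The last assertion follows, since $F(X)$ is constructible.
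\end{proof}

\begin{lemma}\label{character}
Every character of a split subgroup of $U$ is a phase.
\end{lemma}

\begin{proof}
Let $\xi$ be a character of $\bH(\k)$, with $\bH$ split unipotent; we use induction on $\dim\bH$. Choose a split normal subgroup $\bH'$ with quotient $\mathbb{G}_{a}$, and a regular section $s$ with $s(0)=1$. It suffices to show that $\zeta=\xi\circ s$ is a phase. By induction,
$$\delta\zeta(x,y)=\zeta(x)\zeta(y)\zeta(x+y)^{-1}=\xi\big(s(x+y)^{-1}s(x)s(y)\big)$$
is a phase. After applying $\Lambda_{n}$, we may regard $\zeta$ as a function on $\k^{m}$ with $\delta\zeta=\Phi_{c}$. We now use induction on the highest level $r$ occurring in $c$. If $c=0$, then $\zeta$ is a character of $\k^{m}$, hence a phase.

Otherwise let $h(x,y)$ be the sum of primitive monomials whose coefficients are the $c_{r,\beta}$. Replacing $x$ by a sum of two new variables turns a primitive monomial into an $\mathbb{F}_{p}$-combination of primitive monomials. So the rules in the proof of Lemma~\ref{normal}(i), together with the uniqueness in (iii), show that $h$ is a symmetric polynomial $2$-cocycle on $\k^{m}$. By Lazard's theorem \cite[Chapter~VII, no.~7]{Se} and the additivity of $\operatorname{Ext}$, such a cocycle is a coboundary plus a linear combination of the $S_{1}(x_{i},y_{i})^{p^{j}}$. Keeping only primitive monomials, we get
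$$h=f(x)+f(y)-f(x+y)+\sum_{i}a_{i}S_{1}(x_{i},y_{i}),$$
where $f=\sum f_{\beta}x^{\beta}$ involves only primitive monomials. Put
$$\zeta'(x)=\prod_{\beta}e_{r}(f_{\beta},x^{\beta})\prod_{i}\langle\tilde a_{i},x_{i}\rangle_{r+1}.$$
By \eqref{witt}, $\delta(\zeta/\zeta')$ involves only levels below $r$. Hence $\zeta/\zeta'$ is a phase, and so is $\zeta$.
\end{proof}

We also need to integrate phases over open subgroups of $G$. Here the normal form is replaced by a finiteness statement. Filter $\CO=\k[\bY]$ by the degree in a finite set of generators $x_{1},\ldots,x_{m}$. Let $V_{r,d}$ be the $R_{r}$-module generated by the elementary functions $p^{j}\tilde f^{p^{r-1-j}}$ with $p^{r-1-j}\deg f\leq d$.

\begin{lemma}\label{cartier}
The module $V_{r,d}$ is finitely generated. If $d$ is large, every $u\in V_{r,d}$ with $\omega(u)=0$ is of the form $\sum_{j<p}t^{j}\sigma(u_{j})$ with $u_{j}\in V_{r,d}$.
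\end{lemma}

\begin{proof}
The generators with $j\geq1$ span $pV_{r-1,d}$, where multiplication by $p$ embeds $R_{r-1}$ in $R_{r}$ and $V_{0,d}=0$. Let $f_{1},\ldots,f_{N}$ be a basis of the functions of degree $\leq d/p^{r-1}$, chosen so that $df_{1},\ldots,df_{l}$ are independent and $df_{i}=0$ for $i>l$. By \eqref{witt}, the $[f_{i}]$ generate $V_{r,d}$ modulo $pV_{r-1,d}$. This proves the first assertion.

As $\bY$ is smooth, the functions with zero differential form the subring $\bigoplus_{j<p}t^{j}\CO^{p}$. The ring $\CO$ is finite and locally free over this subring, and so contains it as a direct summand. Hence there are additive maps $\gamma_{j}\colon\CO\to\CO$ with $\gamma_{j}(g^{p}f)=g\gamma_{j}(f)$, such that $f=\sum t^{j}\gamma_{j}(f)^{p}$ whenever $df=0$. Every $f$ is a sum of terms $g^{p}t^{i}x^{\beta}$ with $p\deg g\leq\deg f$ and $0\leq i,\beta_{1},\ldots,\beta_{m}<p$. Thus $\deg\gamma_{j}(f)\leq(\deg f)/p+c$ for a constant $c$.

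We show by induction on $r$ that $u\in R_{r}\sigma(V_{r,d/p+c_{r}})$, where $c_{0}=0$ and $c_{r}=c_{r-1}+p^{r-1}c$. This suffices, since $R_{r}=\sum_{j<p}t^{j}\sigma(R_{r})$.

Write $u=\sum a_{i}[f_{i}]+pu'$ with $u'\in V_{r-1,d}$. Over $\overline{\k}$, the Cartier operator kills $df$ and maps $f^{p^{j}-1}df$ to $f^{p^{j-1}-1}df$ for $j\geq1$. Applying it $r-1$ times to $\omega(u)=0$, we find that $p$ divides $a_{i}$ for $i\leq l$. These terms have the required form, since $p[f_{i}]=\sigma(p\tilde f_{i}^{p^{r-2}})$ if $r\geq2$. For $i>l$, \eqref{witt} gives
$$[f_{i}]\in\sum_{j<p}t^{jp^{r-1}}\sigma\big([\gamma_{j}(f_{i})]\big)+pV_{r-1,d+p^{r}c}.$$
Therefore $u=u_{0}+pu''$, with $u_{0}\in R_{r}\sigma(V_{r,d/p+p^{r-1}c})$ and $u''\in V_{r-1,d+p^{r}c}$. We have $\omega(u_{0})=0$, so $\omega(u'')=0$, and induction applies to $u''$.
\end{proof}

\begin{proposition}\label{fourier}
Let $A\subseteq U$ be split and normal in $G$, let $\xi$ be a character of $A$, and let $A_{0}$ be the intersection of the kernels of the characters $\xi^{h}/\xi$ for $h\in G$. If $K$ is a compact open subgroup of $G$, then $y\mapsto|\int_{K}\xi^{h}(y)\,dh|$ lies in $L^{s}(A/A_{0})$ for some $s<\infty$.
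\end{proposition}

\begin{proof}
By Lemmas~\ref{normal} and~\ref{character}, we can write
$$\xi^{h}(y)=\Psi_{r}\Big(\sum_{i=1}^{N}\Theta_{i}(h)\,\alpha_{i}[g_{i}(y)]\Big).$$
Here $\alpha_{i}\in R=R_{r}$, the $g_{i}$ are quasi-regular on $A$ and vanish at $1$, and the $\Theta_{i}$ are elementary functions on some $\bY=\bG^{[n]}$. Adding terms with $\alpha_{i}=0$, we may assume that the $\Theta_{i}$ generate a module $V_{r,d}$ as in Lemma~\ref{cartier}. We write $\omega(a)$ for $\omega(a\cdot\Theta)$.

Since $\mathrm{W}_{r}(\fq)[[t]]$ is Noetherian, there are finitely many $b_{i}\in\ker\omega\subseteq R^{N}$ such that every $a\in\ker\omega$ is a sum $\sum u_{i}b_{i}$ with $|u_{i}|\leq\|a\|$. By Lemma~\ref{cartier}, there are $b_{ij}\in R^{N}$ such that the closed subgroup
$$\Gamma=\Big\{w\in R^{N}\colon b_{i}\cdot w=\sum_{j<p}t^{j}\sigma(b_{ij}\cdot w)\text{ for all }i\Big\}$$
contains $\Theta(G)$. Let $\nu$ be the image in $\Gamma$ of the Haar probability measure of $K$ under $h\mapsto\Theta(h)-\Theta(1)$.

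Every character of $\Gamma$ is of the form $w\mapsto\Psi_{r}(a\cdot w)$. A vector $\sum u_{i}b_{i}$ gives the same character as $\sum\kappa(u_{i}t^{j})b_{ij}$. An arbitrary $a$ is the sum of an element of $\ker\omega$ and a vector of norm $\ll\|\omega(a)\|$. So it gives the same character as some vector of norm
$$\ll\max\big(\|\omega(a)\|,\|a\|^{1/p}\big).$$
Hence, if $a$ has minimal norm among the vectors giving a certain character, and this norm is large, then $\|\omega(a)\|\gg\|a\|$. By Lemma~\ref{stationary}, $|\widehat\nu|\ll T^{-\eps}$ outside the image in $\widehat\Gamma$ of the ball of radius $T\geq1$. This image has measure $\ll T^{rN}$. It follows that some convolution power $\nu^{*l}$ has a square-integrable density on $\Gamma$, with compact support.

Define a continuous homomorphism $\eta\colon\Gamma\to\mathcal{C}(A,\T)$ by
$$\eta(w)(y)=\Psi_{r}\Big(\sum w_{i}\alpha_{i}[g_{i}(y)]\Big).$$
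Parametrise $R$ by $(c_{j})\mapsto\sum_{j<r}p^{j}s_{r}(c_{j})$. In these coordinates $\eta(w)(y)$ is a phase. Also $\Gamma$ is quasi-algebraic by Lemma~\ref{normal}: each of its equations $u(w)=0$ says that the phase $\Psi_{r}(u(w)w')$ is trivial as a function of $w'\in R$. By the same lemma, $\eta(\Gamma)$ is a constructible subgroup, hence closed and locally compact. Thus $\eta$ is open onto its image, and $(\eta_{*}\nu)^{*l}$ has a square-integrable density on $\eta(\Gamma)$.

This measure is carried by the closed subgroup $D$ generated by the $\xi^{h}/\xi$ for $h\in G$. So $D$ is open in $\eta(\Gamma)$, and the density lies in $L^{2}(D)$. As $D$ is the Pontryagin dual of $A/A_{0}$, Plancherel's theorem gives the result with $s=2l$.
\end{proof}

We now return to the irreducible representation $\pi$.

\begin{lemma}\label{kernel}
The following hold.
\begin{enumerate}
\item[(i)] If $A\subseteq U$ is split and normal in $G$, and $\pi(A)$ is abelian, then the spectral measure of $\pi|_{A}$ is carried by a single $G$-orbit of characters of $A$.
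\item[(ii)] Let $X$ be quasi-algebraic, and let $f\colon X\times\k^{m}\to U$ be quasi-regular with $f(x,0)=1$. Then $\set{x}{f(x,\k^{m})\subseteq\ker\pi}$ is quasi-algebraic.
\end{enumerate}
\end{lemma}

\begin{proof}
For each character $\xi$ of $A$, the function $(h,y)\mapsto\xi^{h}(y)$ is a phase. So all orbits are constructible, hence locally closed, and countably many invariant open sets separate them. The spectral measure is ergodic because $\pi$ is irreducible, and (i) follows.

Let $U_{i}$ be the groups of points of the lower central series of $\bU$. We prove (ii) for maps into $U_{i}$, by descending induction on $i$. The inductive hypothesis shows that the normal subgroup $Z=\set{u\in U_{i}}{[u,U]\subseteq\ker\pi}$ is quasi-algebraic. By (i), the spectral measure of $Z^{+}$ is carried by the orbit of some $\xi$. The set in question lies in the quasi-algebraic set $X'=\set{x}{f(x,\k^{m})\subseteq Z^{+}}$. It consists of those $x\in X'$ with $\xi^{h}(f(x,y))=1$ for all $h$ and $y$. By Lemma~\ref{normal}, this condition reads $F(x,G)=0$ for a quasi-regular $F$.
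\end{proof}

\begin{proposition}\label{critical}
There are split subgroups $A\subseteq C$ of $U$, normal in $G$, such that $[C,C]\subseteq A$ and $A=\set{u\in U}{[u,C]\subseteq\ker\pi}^{+}$.
\end{proposition}

\begin{proof}
Let $X\subseteq U$ be stable under conjugation by $G$, and a finite union of images of quasi-regular maps from affine spaces which send $0$ to $1$. By Lemmas~\ref{split} and~\ref{kernel},
$$c(X)=\set{u\in U}{[u,X]\subseteq\ker\pi}^{+}$$
is split and normal in $G$. Among the sets with $X\subseteq c(X)$, of which $\{1\}$ is one, choose $X$ so that the nilpotency class $j$ of $\pi(C)$ is minimal, where $C=c(X)$.

Suppose that $j\geq3$, and let $X'$ be the set of left-normed commutators of length $j-1$ in elements of $C$. As $2(j-1)>j$, the elements of $\pi(X\cup X')$ commute. Hence $X\cup X'\subseteq c(X\cup X')\subseteq C$. But $\pi(c(X\cup X'))$ has class less than $j$, a contradiction. Thus $j\leq2$. The group $A=c(C)$ therefore contains all commutators of elements of $C$, and $A\subseteq c(X)=C$.
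\end{proof}

The next two lemmas allow us to pass from a normal subgroup to a larger group. In them, $v\in\CH$ is a unit vector fixed by a compact open subgroup $K$, and $\phi(g)=\langle\pi(g)v,v\rangle$. We say that a closed subgroup $H\supseteq P$ is \textit{good} if $|\phi|\in L^{s}(H/P)$ for some $s<\infty$. If $H'$ is normal in $H$, we put
$$\theta(g)=\sup_{x\in H'}|\phi(gx)|,\qquad g\in H.$$

\begin{lemma}\label{chain}
If $H'$ is good and $\theta\in L^{s}(H/H')$ for some $s<\infty$, then $H$ is good. In particular, this holds if $H'$ is good and of finite index in $H$.
\end{lemma}

\begin{proof}
Let $\rho$ be a tensor power of $\pi$. Schur's test, applied to the kernel $\langle\rho(x)u,\rho(y)u\rangle$, gives
\begin{equation}\label{schur}
\int_{H'/P}|\langle\rho(x)u,w\rangle|^{2}\,dx\leq\|w\|^{2}\int_{H'/P}|\langle\rho(x)u,u\rangle|\,dx
\end{equation}
for all vectors $u,w$. Take $u=v^{\otimes l}$ with $l$ large, and $w=\rho(g)^{-1}u$. Then $\int_{H'/P}|\phi(gx)|^{2l}dx$ is bounded independently of $g$. Hence $\int_{H/P}|\phi|^{2l+s}\ll\int_{H/H'}\theta^{s}$.
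\end{proof}

\begin{lemma}\label{descent}
Let $H$ be a quasi-algebraic subgroup of $G$ with a good normal subgroup $H'$. Let $\Phi$ be a phase on $H\times G\times\k^{m}$ with $\Phi(g,h,0)=1$, such that $\Phi(g,\cdot,\cdot)=\Phi(g',\cdot,\cdot)$ if and only if $gH'=g'H'$. Suppose that, for some compact open set $\Omega$,
$$|\phi(g)|^{4}\ll\int_{K}\Big|\int_{\Omega}\Phi(g,h,y)\,dy\Big|\,dh,\qquad g\in H.$$
Then $H$ is good.
\end{lemma}

\begin{proof}
Let $F(g,h)$ be given by Lemma~\ref{normal}. For large $n$ it is regular on $\bH\times\bG^{[n]}$, where $\bH$ is a model of $H$. So $f(g)=F(g,\cdot)$ defines a regular map of $\bH$ into a finite-dimensional space, and its fibres on $H$ are the cosets of $H'$. By Lemma~\ref{stationary}(i), $\|F(g,h)\|\geq\|f(g)\|^{1/2}$ for $h\in K$ outside a set of measure $\ll\|f(g)\|^{-\eps}$. Lemma~\ref{normal}(ii) now gives $\theta(g)\ll\|f(g)\|^{-\eps}$.

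Let $H^{\circ}=\bH^{\circ}(\k)$. Let $\CF\subseteq\k[\bH^{\circ}]$ be the finite-dimensional space spanned by the two-sided translates of the coordinates of $f$, and let $\rho$ be the representation of $\bH^{\circ}$ on $\CF$ by right translation. Its matrix entries lie in $\CF$, and its kernel in $H^{\circ}$ is $H^{\circ}\cap H'$. By Zariski density, the translates by elements of $K\cap H^{\circ}$ already span $\CF$. As $\theta$ is invariant under these translations and under inversion,
$$\theta(g)\ll\max\big(\|\rho(g)\|,\|\rho(g)^{-1}\|\big)^{-\eps},\qquad g\in H^{\circ}.$$

The group $\rho(H^{\circ})$ is constructible, hence closed in $\GL(\CF)$, and is isomorphic to $H^{\circ}H'/H'$. Counting lattices shows that the elements of $\GL(\CF)$ for which the above maximum is at most $T$ lie in $T^{O(1)}$ left cosets of a fixed compact open subgroup. Their intersection with $\rho(H^{\circ})$ thus has measure $T^{O(1)}$. Hence a power of $\theta$ is integrable on $H^{\circ}H'/H'$, and we apply Lemma~\ref{chain} twice.
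\end{proof}

It remains to deal with the centraliser of $\pi(C)$. Let $\bE$ be any smooth connected affine $\k$-group, let $E=\bE(\k)$, and let $\bS$ be a split torus in $\bE$. Embed $\bE$ in some $\GL_{N}$ so that $\bS$ is diagonal, and let $E(m)$ be the group of elements congruent to $1$ modulo $t^{m}$. For a cocharacter $\lambda$ of $\bS$, let $\bZ_{\lambda}$ be its centraliser and $\bU_{\lambda}$ the subgroup which it contracts; $Z_{\lambda}$ and $U_{\lambda}$ denote their groups of points. The product map $\bU_{-\lambda}\times\bZ_{\lambda}\times\bU_{\lambda}\to\bE$ is an open immersion \cite[Proposition~2.1.8]{CGP}.

The non-zero differences of weights of $\bS$ on $\k^{N}$ cut the cocharacter lattice into finitely many closed \textit{chambers}. Each is a finitely generated monoid, and we fix generators. Let $\mu$ be interior to a chamber. For large $m$, uniqueness of the factorisation in $\GL_{N}$ gives
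\begin{equation}\label{iwahori}
E(m)=(E(m)\cap U_{-\mu})(E(m)\cap Z_{\mu})(E(m)\cap U_{\mu}),
\end{equation}
and $Z_{\mu}$ centralises $\bS$. In a smooth or unitary representation $\tau$ of $E$, let $\mathsf{e}_{m}$ be the average over $E(m)$, and let $T_{\lambda}=\mathsf{e}_{m}\tau(\lambda(t))\mathsf{e}_{m}$. As usual, \eqref{iwahori} implies that $T_{\lambda}T_{\lambda'}=T_{\lambda+\lambda'}$ for $\lambda,\lambda'$ in a common chamber.

Now let $\bS$ be a maximal split torus, let $\bA$ be the split unipotent radical of $\bE$, and let $A=\bA(\k)$. There is a compact set $\Delta\subseteq E$ such that
\begin{equation}\label{cartan}
E=\bigcup_{\lambda}\Delta\lambda(t)\Delta A,\qquad\text{and}\qquad E=Z_{\lambda}U_{\lambda}A\Delta\ \text{ for every }\lambda.
\end{equation}
For the quasi-reductive group $\bE/\bA$, these are weak forms of the Cartan and Iwasawa decompositions of \cite{So}. They lift to $E$ because $\bA$ and $\bA\cap\bZ_{\lambda}\bU_{\lambda}$ are split.

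The following result is proved in \cite{So} when $\bA$ is trivial. We need it for central extensions, and adapt the arguments of Jacquet and Bernstein \cite{Be,BZ}.

\begin{proposition}\label{admissible}
Let $\tau$ be an irreducible unitary representation of $E$ on which $A$ acts by scalars. Then each open subgroup of $E$ fixes a finite-dimensional space.
\end{proposition}

\begin{proof}
For a totally disconnected locally compact group, uniform admissibility of the irreducible smooth representations implies that of the irreducible unitary ones \cite{FR}. We apply this to $E/\overline{[E,A]}$. So let $V$ be an irreducible smooth $E$-module on which $A$ acts by scalars. We must bound $d_{m}=\dim V^{E(m)}$ independently of $V$. Choose $c\geq1$ so that conjugation by $\Delta^{\pm1}$ maps $E(m+c)$ into $E(m)$ for all $m$. Note that $\Delta$ meets $e^{O(m)}$ left or right cosets of $E(m)$.

We first show, by induction on $\dim\bE$, that $d_{m}\leq e^{O(m)}$ with a constant depending on $V$. Suppose that the $U_{\lambda}$-coinvariants of $V$ are non-zero for some non-central $\lambda$. By \eqref{cartan} they form a finitely generated $Z_{\lambda}$-module, so they have an irreducible quotient $W$. The split unipotent radical of $\bZ_{\lambda}$ lies in $\bA$ (see \cite[Proposition~A.8.14]{CGP}), so induction applies to $W$. Now $V$ embeds in the module induced from $W$ on $Z_{\lambda}U_{\lambda}A$. A function in this module fixed by $E(m)$ is determined by its values at $e^{O(m)}$ points of $\Delta$, and these values are fixed by $Z_{\lambda}\cap E(m+c)$. The bound follows.

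Suppose instead that all these coinvariants vanish, and let $0\neq w\in V$. The space $V^{E(m)}$ is spanned by the vectors $\mathsf{e}_{m}x\,\mathsf{e}_{m+c}\lambda(t)x'w$ with $x,x'\in\Delta$. Write $\lambda=\sum n_{i}\lambda_{i}$ in terms of the generators of a chamber. Central generators act by scalars. If $\lambda_{i}$ is not central, then averaging over some compact subgroup of $U_{\lambda_{i}}$ kills the finitely many vectors $x'w$. Conjugation by $\lambda(t)$ moves this subgroup into $E(m+c)$ once $n_{i}\geq m+O(1)$, and the spanning vector is then zero. This gives the bound again.

By Burnside's theorem, $\operatorname{End}V^{E(m)}$ is spanned by the operators $\mathsf{e}_{m}xT_{\lambda}x'\mathsf{e}_{m}$, where $x,x'\in\Delta$ and $T_{\lambda}$ is formed with $E(m+c)$. A commutative algebra of $d\times d$ matrices with $l$ generators has dimension at most $d^{2-2^{1-l}}$ (Kazhdan's lemma; see \cite{Be}). Hence, if $m$ is large and $d_{m}>0$,
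$$\log d_{m}\leq Mm+\vartheta\log d_{m+c},$$
where $M$ and $\vartheta<1$ do not depend on $V$. Iterating, and using the first bound, we obtain $\log d_{m}\leq M\sum_{j\geq0}\vartheta^{j}(m+jc)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to find $v$ and $K$ for which $G$ is good. Indeed, the span of $\pi(G)v$ is dense, and its coefficients are finite sums of translates of $\phi$. Let $A\subseteq C$ be as in Proposition~\ref{critical}, and put
$$G_{1}=\set{g\in G}{[g,C]\subseteq A},\qquad G_{2}=\set{g\in G}{[g,C]\subseteq\ker\pi}.$$
Both are quasi-algebraic normal subgroups (for $G_{2}$, by Lemma~\ref{kernel}). We have $A=(G_{2}\cap U)^{+}$, and this implies that
$$AP\subseteq G_{2}\subseteq G_{1}\subseteq G.$$
We first choose $v$, and then show that these four groups are good.

Take models of $G_{2}$ and $A$ in some $\bG^{[n]}$. Let $\bE$ be the identity component of the first, so that $E=\bE(\k)$ is normal in $G$ and open of finite index in $G_{2}$. The split unipotent radical of $\bE$ is normalised by $G$, so its image in $\bG$ lies in $\bU$. Its points therefore lie in $(G_{2}\cap U)^{+}$, and it is the model of $A$. Let $\bS$ be a maximal split torus of $\bE$, and embed $\bG^{[n]}$ in $\GL_{N}$ with $\bS$ diagonal. Then \eqref{cartan} holds for $E$, and \eqref{iwahori} holds for both $E$ and $G$. The groups $U_{\lambda}$ are the same for both, because $\lambda(t)$ acts trivially on $G/E$.

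Let $\Sigma$ be the set of generators $\lambda$ of chambers with $\lambda(t)\notin P$. For $\lambda\in\Sigma$, let $M_{\lambda}$ be the group generated by $U_{\lambda}$ and $U_{-\lambda}$. The open cell $U_{-\lambda}Z_{\lambda}U_{\lambda}$ of $G$ generates $G$, by Zariski density. So $M_{\lambda}$ is normal, and $\lambda(t)$ is central modulo $M_{\lambda}$. If $M_{\lambda}$ fixed a non-zero vector of $\CH$, it would act trivially, and $\lambda(t)$ would lie in $P$. Hence it fixes none.

Choose $K=G(m)$ so small that \eqref{iwahori} holds and $K$ fixes some $v_{0}\neq0$. The orbit given by Lemma~\ref{kernel}(i) for $A$ is a countable union of $K$-orbits. After applying a spectral projection, we may assume that the spectral measure of $v_{0}$ is carried by the $K$-orbit of one character $\xi$. Choose $J=E(m')$ so that its conjugates under $\Delta^{\pm1}$ lie in $K$, and form the operators $T_{\lambda}$ with $J$.

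Decompose $\pi|_{E}$ as a direct integral of irreducible representations $\tau$. For almost every $\tau$, the group $A$ acts by scalars, and no $M_{\lambda}$ with $\lambda\in\Sigma$ fixes a non-zero vector. For such $\tau$, the operator $T_{\lambda}$ has finite rank by Proposition~\ref{admissible}. An eigenvector of $T_{\lambda}$ with eigenvalue in $\T$ would be an eigenvector of $\tau(\lambda(t))$, and so would be fixed by $M_{\lambda}$ (Mautner's lemma). Thus $\|T_{\lambda}^{l}\|\to0$ on $\tau$ for all $\lambda\in\Sigma$.

Let $\CH_{l}$ be the largest closed $E$-invariant subspace on which $\|T_{\lambda}^{l}\|\leq1/2$ for all $\lambda\in\Sigma$. Explicitly, it consists of the vectors whose $E$-orbits lie in the spectral subspaces of the $(T_{\lambda}^{l})^{*}T_{\lambda}^{l}$ for $[0,1/4]$. We have just seen that the union of the $\CH_{l}$ is dense. Each is invariant under the centraliser of $\bS$ in $K$, hence under $K$ by \eqref{iwahori}. Fix $l$ so that $v_{0}$ has a non-zero projection on $\CH_{l}$, and let $v$ be this projection, normalised. Then $v$ is fixed by $K$, and its spectral measure is the invariant probability measure on the $K$-orbit of $\xi$. Thus
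\begin{equation}\label{orbit}
\phi(a)=\int_{K}\xi^{h}(a)\,dh,\qquad a\in A.
\end{equation}
Here and below, compact groups have measure $1$.

\begin{step}
The group $AP$ is closed and good.
\end{step}

The group $A_{0}$ of Proposition~\ref{fourier} is $A\cap P$, since the orbit of $\xi$ is dense in the support of the spectral measure. By \eqref{orbit}, a power of $|\phi|$ is integrable on $A/A_{0}$. We have $|\phi|=1$ on the open subgroup $A\cap KP$ of $A$, which is therefore compact modulo $A_{0}$. So the image of $A$ in $G/P$ meets the open subgroup $KP/P$ in a compact set. It is thus closed, and isomorphic to $A/A_{0}$.

\begin{step}
The group $G_{2}$ is good.
\end{step}

By \eqref{cartan}, $EP/AP$ is covered by the images of the sets $\Delta\lambda(t)\Delta$, where $\lambda=\sum n_{i}\lambda_{i}$ and the $\lambda_{i}\in\Sigma$ lie in one chamber. Such an image has measure at most $e^{O(1+\sum n_{i})}$, since the measure of the powers of a compact set grows at most exponentially.

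Let $x,x'\in\Delta$ and $a\in AP$. As $\pi(a)$ commutes with $\pi(E)$, the vectors $\pi(x'a)v$ and $\pi(x^{-1})v$ are fixed by $J$, and they lie in $\CH_{l}$. Hence
$$|\phi(x\lambda(t)x'a)|\leq\big\|T_{\lambda}|_{\CH_{l}}\big\|\leq\prod_{i}2^{-\lfloor n_{i}/l\rfloor}.$$
So a power of $\theta$ is integrable on $EP/AP$. By Lemma~\ref{chain}, $EP$ is good, and then so is $G_{2}$.

\begin{step}
The group $G_{1}$ is good.
\end{step}

Let $L=K\cap C$ and $g\in G_{1}$. Since $\pi(A)$ is central in $\pi(C)$, the map $z\mapsto\pi([g,z])$ is a representation of $L$. Its average $\mathsf{p}$ is therefore an orthogonal projection. For $z\in L$ we have $\phi(g)=\phi(z^{-1}gz)=\phi(g[g,z])$, so $\phi(g)=\langle\pi(g)\mathsf{p}v,v\rangle$. By \eqref{orbit},
\begin{equation}\label{pairing}
|\phi(g)|^{2}\leq\langle\mathsf{p}v,v\rangle=\int_{K}\int_{L}\xi^{h}([g,z])\,dz\,dh.
\end{equation}
The integrand is a phase on $G_{1}\times G\times C$, by Lemma~\ref{character}. Two elements $g,g'$ give the same function of $(h,z)$ exactly when $\pi([g,z])=\pi([g',z])$ for all $z\in C$, that is, when $gG_{2}=g'G_{2}$. Lemma~\ref{descent} applies.

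\begin{step}
The group $G$ is good.
\end{step}

For $g\in G$, the vector $\pi(g)^{-1}v$ is fixed by $g^{-1}Lg$. Projecting $v$ on the vectors fixed by this group, we get $|\phi(g)|^{2}\leq\int_{L}\phi(g^{-1}yg)\,dy$. Since $C\subseteq G_{1}$, the Cauchy--Schwarz inequality and \eqref{pairing} give
$$|\phi(g)|^{4}\leq\int_{K}\int_{L}\int_{L}\xi^{h}([g^{-1}yg,z])\,dy\,dz\,dh.$$
The integrand is a phase on $G\times G\times C^{2}$. Two elements $g,g'$ give the same function of $(h,y,z)$ exactly when $(g^{-1}yg)^{-1}(g'^{-1}yg')$ lies in $G_{2}\cap U$ for all $y\in C$. This element is quasi-regular in $y$ and trivial at $y=1$, so it then lies in $A$. The condition is therefore $gG_{1}=g'G_{1}$, and Lemma~\ref{descent} applies once more. This proves the theorem in positive characteristic.

\medskip
In characteristic zero, let $t$ be a uniformiser, take $\Lambda_{n}$ to be the identity, and define a phase to be $\psi\circ f$, with $f$ polynomial and $\psi$ a fixed non-trivial character of $\k$. Take $R_{1}=\k$, $[f]=f$ and $\omega=d$, and call all non-constant monomials primitive. Lemmas~\ref{stationary} and~\ref{normal} hold with the same proofs. Lemma~\ref{character} is immediate, since characters factor through a vector group. Lemma~\ref{cartier} is not needed: in Proposition~\ref{fourier} we let $\Gamma$ be the linear span of $\Theta(G)-\Theta(1)$, on which $\ker\omega$ vanishes. Nothing else changes.
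\end{proof}

We end with the consequences for tensor powers and for arbitrary matrix coefficients. Let $\chi$ be the character by which $P$ acts on $\CH$.

\begin{theorem}
Let $\bG$ be as in Theorem~\ref{main}, and let $\pi$ be an irreducible unitary representation of $G$. For all large $N$, the representation $\pi^{\otimes N}$ is equivalent to a subrepresentation of a multiple of $\Ind_{P}^{G}(\chi^{N})$. Moreover, the absolute value of every matrix coefficient of $\pi$ vanishes at infinity on $G/P$.
\end{theorem}

\begin{proof}
Let $v$ be as above, with $|\phi|\in L^{s}(G/P)$, and let $N\geq s$. The vectors $u=\pi(g_{1})v\otimes\cdots\otimes\pi(g_{N})v$ span a dense subspace of $\CH^{\otimes N}$. By H\"older's inequality, their diagonal coefficients are integrable modulo $P$. By \eqref{schur}, each map $w\mapsto\langle w,\pi^{\otimes N}(\cdot)u\rangle$ is a bounded intertwining operator into $\Ind_{P}^{G}(\chi^{N})$. These operators have no common kernel, so polar decomposition gives the first assertion.

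The function $|\phi|$ is invariant under an open subgroup and lies in $L^{s}(G/P)$, so it vanishes at infinity. Every matrix coefficient is a uniform limit of linear combinations of translates of $\phi$, and the second assertion follows.
\end{proof}

\end{document}
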